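\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

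\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Generators and relations for nearly holomorphic forms]{Generators and relations for nearly holomorphic Siegel modular forms of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of Pitale, Saha and Schmidt for nearly holomorphic vector-valued Siegel modular forms of degree $2$. It covers every weight and every congruence subgroup, cusp forms as well as non-cusp forms, and includes the explicit differential operators and the orthogonality relations. The generalized kernel of a Laplace operator generates every $(\g,K)$-module with positive weights, and a quadratic inequality identifies this kernel. We use this twice, first to find generators for the module of nearly holomorphic forms and then to find the relations among them. No classification of modules is needed, and the required vanishing theorem is deduced from the case of elliptic modular forms.
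\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
A function of $Z=X+iY$ on the Siegel upper half space $\HH_n$ is \emph{nearly holomorphic} if it is a polynomial in the entries of $Y^{-1}$ with holomorphic coefficients. Shimura introduced modular forms of this kind in his work on special values of Eisenstein series and $L$-functions. To study their arithmetic, one tries to write them as derivatives of holomorphic forms. For $n=1$ this is always possible once the Eisenstein series of weight $2$ is admitted as an additional generator \cite[Thm.~5.2]{Sh87}. For $n>1$, Shimura obtained such expressions when the weight is large compared with the degree of the polynomial \cite[Prop.~14.2]{Sh00}.

Pitale, Saha and Schmidt \cite{PSS} solved the problem for $n=2$ and all weights. Their method is to decompose the corresponding space of automorphic forms into indecomposable $(\g,K)$-modules. This uses reducibility criteria, composition series and extension groups in the parabolic category $\mathcal O$, the classification of unitary lowest weight modules, growth and finiteness theorems for automorphic forms, and Weissauer's theorems \cite{We} on the vanishing and the square-integrability of forms of small weight. Horinaga \cite{Ho1,Ho2} has since classified the modules that can occur in any degree, using in addition constant terms and the decomposition by cuspidal support.

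The purpose of this paper is to prove the structure theorem of \cite{PSS} without these tools. From Lie theory we use the Poincar\'e--Birkhoff--Witt theorem, the quadratic Casimir element and the Clebsch--Gordan formula. From the theory of modular forms we use Siegel's fundamental domain and the fact that a non-zero holomorphic elliptic modular form of weight $\le0$ is a constant of weight $0$.

\subsection{The structure theorem in degree 2}
Fix a congruence subgroup $\Gamma$ of $\Sp_4(\Q)$. We write $N_{\ell,m}(\Gamma)$ for the nearly holomorphic modular forms of weight $\det^\ell\sym^m$, and $N^p_{\ell,m}(\Gamma)$ for those of degree at most $p$ in $Y^{-1}$. The cusp forms are denoted by $N_{\ell,m}(\Gamma)^\circ$, the holomorphic forms by $M_{\ell,m}(\Gamma)$, and the holomorphic cusp forms by $S_{\ell,m}(\Gamma)$.

The statement involves four raising operators $X_+,U,E_+,D_+$ and two lowering operators $L,E_-$. They are given by the elements of the enveloping algebra in Table~\ref{table}, which act on modular forms as explained in Section~\ref{s:diff}. For $\ell'\ge1$ and $m'\ge0$, let $\XX_{\ell',m'}^{\ell,m}$ be the finite set of words
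\begin{equation}\label{word}
 X=E_+^\ep X_+^\alpha D_+^\beta U^\gamma,\qquad \ep\in\{0,1\},\quad\alpha,\beta,\gamma\in\Z_{\ge0},
\end{equation}
that satisfy
\begin{equation}\label{conditions}
 \ell=\ell'+2\beta+2\gamma+\ep,\qquad m=m'+2\alpha-2\gamma,\qquad 2\gamma+\ep\le m',
\end{equation}
and for which $\gamma=0$ if $\ell'=1$. Put
\[
 M^*_{\ell,m}(\Gamma)=\begin{cases}
  M_{\ell,m}(\Gamma)&\text{if }\ell\ne3,\\
  \{F\in N^1_{3,m}(\Gamma)\mid LF=E_-F=0\}&\text{if }\ell=3.
 \end{cases}
\]
In both cases this space contains $M_{\ell,m}(\Gamma)$.

\begin{theorem}[Structure theorem for cusp forms]\label{cuspthm}
For all integers $\ell$ and $m\ge0$,
\[
 N_{\ell,m}(\Gamma)^\circ=\bigoplus_{\ell'=1}^{\ell}\ \bigoplus_{m'=0}^{\ell+m-\ell'}\ \bigoplus_{X\in\XX_{\ell',m'}^{\ell,m}}X\big(S_{\ell',m'}(\Gamma)\big).
\]
Summands belonging to different pairs $(\ell',m')$ are orthogonal for the Petersson inner product.
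\end{theorem}

\begin{theorem}[Structure theorem for all modular forms]\label{mainthm}
Let $\ell\ge1$ and $m\ge0$.
\begin{enumerate}
\item Every $X\in\XX_{\ell',m'}^{\ell,m}$ maps $M^*_{\ell',m'}(\Gamma)$ injectively into $N_{\ell,m}(\Gamma)$, and
\[
 N_{\ell,m}(\Gamma)=\bigoplus_{\ell'=1}^{\ell}\ \bigoplus_{m'=0}^{\ell+m-\ell'}\ \bigoplus_{X\in\XX_{\ell',m'}^{\ell,m}}X\big(M^*_{\ell',m'}(\Gamma)\big).
\]
\item Call the innermost sum the constituent of type $(\ell',m')$. A cusp form in one constituent is orthogonal to every other constituent.
\end{enumerate}
For $\ell\le0$ one has $N_{\ell,m}(\Gamma)=0$, except that $N_{0,0}(\Gamma)=\C$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{PSS}, in the refined form given in Section 4 of that paper. We have also recorded that the sums over $X$ are direct.

\begin{remark}
Our sets of words differ from those of \cite{PSS} in one case. For $(\ell',m')=(1,0)$ and $\ell,m$ even, the list there contains $E_+X_+^{m/2}D_+^{(\ell-2)/2}$. This word acts as zero on $M_{1,0}(\Gamma)$, since by Lemma~\ref{basis} the raising operators produce no $K$-type with even $\ell$ from $\rho_{(1,1)}$. Omitting it leaves the decompositions unchanged, and is necessary for injectivity when $M_{1,0}(\Gamma)\neq0$.
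\end{remark}

\subsection{Generators and relations}
The nearly holomorphic forms with $\ell\ge1$ are the highest weight vectors of the $K$-types in a $(\g,K)$-module $V$. Let $\square$ be the Laplace operator that first lowers and then raises, and let $\MM(V)$ be its generalized kernel. Everything in the image of $\square$ is obtained by raising, so $\MM(V)$ generates $V$. A comparison of Casimir eigenvalues shows that $\MM(V)$ is made up of the spaces $M^*_{\ell,m}(\Gamma)$. The weight $\ell=3$ is exceptional because $(k,1)$ and $(k,3)$ give the same eigenvalue.

Thus $V$ is a quotient of the module induced from $\MM(V)$. The same argument applies to the kernel of the quotient map. It shows that all relations follow from the obvious ones, which say that $U$ takes a generator with $\ell=1$ to a generator with $\ell=3$. This gives directness and injectivity. We never have to decide whether $U$ vanishes on $M_{1,m}(\Gamma)$, which is why square-integrability plays no role. Accordingly, we do not reprove the separate results of \cite{PSS} on which indecomposable modules occur in $V$.

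Several ingredients have earlier sources. Inverting a composition of raising and lowering operators is the idea behind Shimura's result for large weights. Excluding singular vectors by their Casimir eigenvalues is a standard device in the theory of highest weight modules; see for example \cite{EHW}. The operators and the spaces $M^*_{3,m}(\Gamma)$ come from \cite{PSS}, and the leading term argument in Lemma~\ref{basis} adapts the $N_-$-layers used there. For holomorphic forms, the vanishing in weights $\ell\le0$ goes back to Freitag \cite{Fr} and Weissauer \cite{We}. Our proof is a variant of the argument by restriction to a dense family of modular subvarieties described in \cite{vdG}. No result of these papers is assumed below.

\subsection*{Notation}
\begin{enumerate}
\item We put $G=\Sp_4(\R)$. Its subgroup $K$ of matrices $\mat{A}{B}{-B}{A}$ is identified with $U(2)$ by means of $A+iB$. The \emph{complexified} Lie algebras of $G$ and $K$ are $\g$ and $\kk$, and $\UU$ denotes enveloping algebras. They act on functions on $G$ by right translation.

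\item For $g=\mat ABCD\in G$ and $Z\in\HH_2$ we put $J(g,Z)=CZ+D$. The point $\diag(i,i)$ is called $I$.

\item $W_m$ is the space of homogeneous polynomials of degree $m$ in $S,T$. The group $\GL_2(\C)$ acts on it by $\eta_{\ell,m}(a)P(S,T)=\det(a)^\ell P((S,T)a)$. For $F:\HH_2\to W_m$ we write $(F|g)(Z)=\eta_{\ell,m}(J(g,Z))^{-1}F(gZ)$.

\item $\FF$ is the ring of functions on $\HH_2$ given by absolutely convergent series $\sum_Qa(Q)e^{2\pi i\Tr(QZ)}$, where $a(Q)\in\C$ and $Q$ runs over the positive semidefinite symmetric matrices with entries in $N^{-1}\Z$, for some $N$. The series supported on positive definite $Q$ form the ideal $\FF^\circ$.

\item A function $F:\HH_2\to W_m$ belongs to $N_{\ell,m}(\Gamma)$ if $F|\sigma=F$ for $\sigma\in\Gamma$ and if, for all $\sigma\in\Sp_4(\Q)$, the components of $F|\sigma$ are polynomials over $\FF$ in the entries of $Y^{-1}$. Replacing $\FF$ by $\FF^\circ$ defines $N_{\ell,m}(\Gamma)^\circ$.
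\end{enumerate}

\section{Lowest weight representations}\label{s:lowest}
This section is purely algebraic. Its goal is Theorem~\ref{modulethm}, a structure theorem for arbitrary $(\g,K)$-modules with positive weights.

\subsection{Set-up and basic facts}
Write a complex $2\times2$ matrix as $a=A+iB$, with $A$ skew-symmetric and $B$ symmetric, and let $s$ be a complex symmetric $2\times2$ matrix. Put
\[
 \kappa(a)=\begin{bmatrix}A&B\\-B&A\end{bmatrix},\qquad
 p_\pm(s)=\frac12\begin{bmatrix}s&\pm is\\\pm is&-s\end{bmatrix},\qquad
 e=\begin{bmatrix}i1_2\\1_2\end{bmatrix}.
\]
The images of $\kappa$ and $p_\pm$ are the summands of $\g=\kk\oplus\p_+\oplus\p_-$. Matrix multiplication gives $\kappa(a)\bar e=\bar ea$, $\kappa(a)e=-e\,{}^ta$, and
\begin{equation}\label{one}
 p_+(s)e=-\bar es,\qquad p_-(s)\bar e=-es,\qquad p_+(s)\bar e=p_-(s)e=0.
\end{equation}
The columns of $e$ and $\bar e$ span $\C^4$. Hence $\p_+$ and $\p_-$ are abelian, and
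\begin{equation}\label{brackets}
\begin{gathered}
 {}[\kappa(a),p_+(s)]=p_+(as+s\,{}^ta),\qquad[\kappa(a),p_-(s)]=-p_-({}^tas+sa),\\
 [p_+(s),p_-(s')]=\kappa(ss').
\end{gathered}
\end{equation}
In terms of the matrix units $e_{ij}$, we use the basis
\begin{gather*}
 H_1=\kappa(e_{11}),\qquad H_2=\kappa(e_{22}),\qquad N_+=\kappa(e_{12}),\qquad N_-=-\kappa(e_{21}),\\
 X_\pm=p_\pm(e_{11}),\qquad P_{1\pm}=p_\pm(e_{12}+e_{21}),\qquad P_{0\pm}=p_\pm(e_{22}).
\end{gather*}
This is the basis of \cite{PSS}, where $H_1,H_2$ are called $Z,Z'$.

Weights are pairs of eigenvalues of $(H_1,H_2)$. For integers $k\ge\ell$, let $\rho_{(k,\ell)}$ be the irreducible representation of $K$ with highest weight $(k,\ell)$. Its weights are $(k-j,\ell+j)$ for $0\le j\le k-\ell$. The representations $\p_+\cong\rho_{(2,0)}$ and $\p_-\cong\rho_{(0,-2)}$ are dual to each other. If $V$ is a direct sum of $K$-types, we write $V[\lambda]$ for its $\rho_\lambda$-isotypic component, and
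\[
 V_\lambda=\{v\in V\mid v\text{ has weight }\lambda,\ N_+v=0\}
\]
for the highest weight vectors in $V[\lambda]$. The functor $V\mapsto V_\lambda$ is exact.

The Casimir element of $\g$ for the trace form is
\begin{align*}
 \Omega={}&\tfrac12(H_1^2+H_2^2-N_+N_--N_-N_+)+X_+X_-+X_-X_+\\
 &+\tfrac12(P_{1+}P_{1-}+P_{1-}P_{1+})+P_{0+}P_{0-}+P_{0-}P_{0+}.
\end{align*}
We define the Laplace operator by
\begin{equation}\label{laplace}
 \square=2X_+X_-+P_{1+}P_{1-}+2P_{0+}P_{0-}.
\end{equation}
By \eqref{brackets}, the difference $\Omega-\square$ equals $\frac12(H_1^2+H_2^2-N_+N_--N_-N_+)-\frac32(H_1+H_2)$, which is central in $\UU(\kk)$. Evaluating it on a highest weight vector, we find that in every $(\g,K)$-module $V$,
\begin{equation}\label{casimir}
 \square=\Omega-c(\lambda)\quad\text{on }V[\lambda],\qquad\text{where }c(k,\ell)=\tfrac12\big(k(k-2)+\ell(\ell-4)\big).
\end{equation}
In particular, $\Omega v=c(\lambda)v$ whenever $v\in V[\lambda]$ and $\p_-v=0$.

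\subsection{The highest weight vectors}
Let $V$ be a $(\g,K)$-module, let $\lambda=(\ell+m,\ell)$, and let $v\in V_\lambda$. Table~\ref{table} lists the operators that we apply to $v$. In a word such as \eqref{word}, each letter is formed with the value of $m$ belonging to the vector on which it acts. Since $[N_-,X_+]=-P_{1+}$ and $[N_-,P_{0-}]=P_{1-}$, we can also write $E_+=(m+2)P_{1+}+2N_-X_+$ and $E_-=(m+2)P_{1-}-2N_-P_{0-}$, as is done in \cite{PSS}.

\begin{table}[ht]
\caption{Operators on highest weight vectors of weight $(\ell+m,\ell)$.}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccc}
\toprule
operator&element of $\UU(\g)$&change of weight\\
\midrule
$X_+$&$X_+$&$(2,0)$\\
$E_+$&$mP_{1+}+2X_+N_-$&$(1,1)$\\
$U$&$m(m-1)P_{0+}+(m-1)P_{1+}N_-+X_+N_-^2$&$(0,2)$\\
$D_+$&$P_{1+}^2-4X_+P_{0+}$&$(2,2)$\\
\midrule
$P_{0-}$&$P_{0-}$&$(0,-2)$\\
$E_-$&$mP_{1-}-2P_{0-}N_-$&$(-1,-1)$\\
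$L$&$m(m-1)X_--(m-1)P_{1-}N_-+P_{0-}N_-^2$&$(-2,0)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{operators}
Each operator in Table~\ref{table} takes $v$ to a vector killed by $N_+$. The $\kk$-module $\p_-\UU(\kk)v$ is generated by $P_{0-}v$, $E_-v$ and $Lv$.
\end{lemma}
\begin{proof}
We have $N_+N_-^jv=-j(m-j+1)N_-^{j-1}v$, and $\mathrm{ad}(N_+)$ sends $X_+,P_{1+},P_{0+}$ to $0,2X_+,P_{1+}$. So $N_+$ commutes with $X_+$ and $D_+$, and
\begin{align*}
 N_+E_+v&=2mX_+v-2mX_+v=0,\\
 N_+Uv&=m(m-1)P_{1+}v+(m-1)(2X_+N_--mP_{1+})v-2(m-1)X_+N_-v=0.
\end{align*}
The substitution $(X_+,P_{1+},P_{0+})\mapsto(P_{0-},-P_{1-},X_-)$ commutes with $\mathrm{ad}(N_+)$ and turns $X_+,E_+,U$ into $P_{0-},-E_-,L$. This settles the lowering operators.

For $v\ne0$, the same formulas define elements of $\p_-\otimes\UU(\kk)v$ that are killed by $N_+$. They have distinct weights and are non-zero for $m\ge0$, $m\ge1$ and $m\ge2$, respectively. They therefore generate all $\min(m,2)+1$ irreducible constituents of the tensor product, which maps onto $\p_-\UU(\kk)v$.
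\end{proof}

For $\mu=(\ell'+m',\ell')$ and $\lambda=(\ell+m,\ell)$, let $\YY_\mu^\lambda$ be the set of all words \eqref{word} satisfying \eqref{conditions}. Equivalently, the conditions are
\begin{equation}\label{shift}
 \lambda-\mu=(2\alpha+2\beta+\ep,\ 2\beta+2\gamma+\ep),\qquad2\gamma+\ep\le m'.
\end{equation}
We abbreviate $\XX_{\ell',m'}^{\ell,m}$ to $\XX_\mu^\lambda$. This set arises from $\YY_\mu^\lambda$ by deleting the words with $\gamma\ge1$ when $\ell'=1$.

Let $M$ be a $(\kk+\p_-)$-module that is a direct sum of $K$-types. By the Poincar\'e--Birkhoff--Witt theorem, the $(\g,K)$-module
\[
 \Ind(M)=\UU(\g)\otimes_{\UU(\kk+\p_-)}M
\]
is equal to $\UU(\p_+)\otimes_\C M$. For $v\in M$ we write $\tilde v=1\otimes v$.

\begin{lemma}\label{basis}
For every $\lambda$, the following map is bijective:
\[
 \bigoplus_\mu\bigoplus_{X\in\YY_\mu^\lambda}M_\mu\longrightarrow\Ind(M)_\lambda,\qquad(v_{\mu,X})\longmapsto\sum X\tilde v_{\mu,X}.
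\]
In particular, $\rho_\lambda$ occurs in $\UU(\p_+)\otimes\rho_\mu$ with multiplicity $|\YY_\mu^\lambda|$.
\end{lemma}
\begin{proof}
The action of $\p_-$ does not enter the statement, so we may take $M=\rho_\mu$. We first compare dimensions. The elements $X_+^aD_+^\beta$ with $a+2\beta=p$ are highest weight vectors in $\sym^p(\p_+)$. They generate distinct $K$-types, whose dimensions $2a+1$ add up to $\binom{p+2}2=\dim\sym^p(\p_+)$. Hence $\UU(\p_+)\cong\bigoplus_{a,\beta\ge0}\rho_{(2a+2\beta,2\beta)}$, and the Clebsch--Gordan formula gives
\[
 \UU(\p_+)\otimes\rho_\mu\cong\bigoplus_{a,\beta\ge0}\ \bigoplus_{j=0}^{\min(2a,m')}\rho_{\mu+(2a+2\beta-j,\,2\beta+j)}.
\]
The substitution $j=2\gamma+\ep$, $a=\alpha+\gamma+\ep$ matches the copies of $\rho_\lambda$ bijectively with the words satisfying \eqref{shift}.

It remains to prove injectivity. Let $w$ span $M_\mu$. The vectors $w_j=N_-^j\tilde w$, $0\le j\le m'$, form a basis of $\Ind(M)$ over the polynomial ring $\UU(\p_+)$, and $N_-(fw_j)=fw_{j+1}+[N_-,f]w_j$ for $f\in\UU(\p_+)$. With $a$ and $j$ as above, Table~\ref{table} therefore shows that
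\[
 E_+^\ep X_+^\alpha D_+^\beta U^\gamma\tilde w\ \in\ 2^\ep X_+^aD_+^\beta w_j+\sum_{i<j}\UU(\p_+)w_i.
\]
Distinct words give distinct triples $(a,\beta,j)$, so the leading terms are linearly independent.
\end{proof}

The next lemma accounts for the special role of $\ell=3$.

\begin{lemma}\label{resonance}
Let $\mu=(k',\ell')$ with $\ell'\ge1$, and let $X\in\YY_\mu^\lambda$. Then $c(\lambda)=c(\mu)$ if and only if either $X=1$ and $\lambda=\mu$, or $X=U$, $\mu=(k',1)$ and $\lambda=(k',3)$.
\end{lemma}
\begin{proof}
Write $\lambda-\mu=(r,t)$, so that $r,t\ge0$ and
\[
 2c(\lambda)-2c(\mu)=r(r+2k'-2)+t(t+2\ell'-4).
\]
The first term is positive unless $r=0$. The second is negative only if $\ell'=t=1$, when it equals $-1$. In that case \eqref{shift} forces $\ep=1$, hence $r\ge1$ and $k'\ge2$, and the first term is at least $3$. So the sum vanishes exactly when both terms do. This means that $r=0$, and that either $t=0$ or $(\ell',t)=(1,2)$. Finally, $r=0$ is equivalent to $\alpha=\beta=\ep=0$.
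\end{proof}

\subsection{Generators}
Call a $(\g,K)$-module $V$ \emph{positive} if all its $K$-types $\rho_{(k,\ell)}$ have $\ell\ge1$. We do not assume that $V$ is admissible or finitely generated. Let $V(n)$ be the sum of the $V[(k,\ell)]$ with $k+\ell=n$. For positive $V$ this sum is finite, and it is zero for $n<2$. Moreover $\p_\pm V(n)\subset V(n\pm2)$. Define the $K$-stable subspace
\[
 \MM(V)=\{v\in V\mid\square^jv=0\text{ for some }j\ge1\}.
\]

\begin{proposition}\label{generation}
If $V$ is positive, then $V=\UU(\p_+)\MM(V)$.
\end{proposition}
\begin{proof}
Each $V(n)$ is killed by a non-zero polynomial in $\Omega$. Indeed, suppose inductively that $q(\Omega)$ kills $V(n-2)$. Then $\p_-$ kills $q(\Omega)V(n)$, so by \eqref{casimir} a finite product of operators $\Omega-c(\lambda)$ kills it too.

It follows that $\square$ satisfies a non-zero polynomial equation on each $V[\lambda]$. This space is therefore the sum of the generalized kernel and the image of $\square$. By \eqref{laplace} we obtain $V(n)\subset\MM(V)+\p_+V(n-2)$, and induction on $n$ finishes the proof.
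\end{proof}

Below, $\p_-^p$ denotes the span of all products of $p$ elements of $\p_-$. As $\kk$ normalizes $\p_-$, the vectors killed by $\p_-^p$ form a $K$-stable subspace.

\begin{proposition}\label{kernel}
Let $V$ be positive, and let $v\in V_\lambda$ with $\lambda=(k,\ell)$.
\begin{enumerate}
\item If $\ell\ne3$, then $v\in\MM(V)$ if and only if $\p_-v=0$.
\item If $\ell=3$, then $v\in\MM(V)$ if and only if $\p_-^2v=0$ and $Lv=E_-v=0$.
\end{enumerate}
In particular, $\MM(V)$ is stable under $\kk+\p_-$.
\end{proposition}
\begin{proof}
If $\p_-v=0$, all the conditions hold. Assume that $\p_-v\ne0$, and put $W=\UU(\kk)v\cong\rho_\lambda$.

Suppose that $v\in\MM(V)$. By positivity there is a largest $p\ge1$ with $\p_-^pW\ne0$. Let $\rho_\mu$ be any $K$-type in $\p_-^pW$. It is killed by $\p_-$, so $\Omega$ acts on it by $c(\mu)$. It is also killed by a power of $\Omega-c(\lambda)$, since $v$ is and $\Omega$ is central. Thus $c(\mu)=c(\lambda)$. Furthermore, $\rho_\mu$ occurs in $\sym^p(\p_-)\otimes\rho_\lambda$, so by duality $\rho_\lambda$ occurs in $\sym^p(\p_+)\otimes\rho_\mu$. In particular, the entries of $\lambda-\mu$ add up to $2p$. Lemmas~\ref{basis} and~\ref{resonance} now give $\ell=3$, $\mu=(k,1)$ and $p=1$. Hence $\p_-^2v=0$ and $\p_-W\subset V[(k,1)]$. The vectors $Lv$ and $E_-v$ lie in $\p_-W$, and by Lemma~\ref{operators} they lie in other isotypic components. So they vanish.

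Conversely, suppose that $\ell=3$, $\p_-^2v=0$ and $Lv=E_-v=0$. Then $\p_-W$ is killed by $\p_-$, and lies in $V[(k,1)]$ by Lemma~\ref{operators}. So $\Omega$ acts on it by $c(k,1)=c(\lambda)$. Therefore $\square v=(\Omega-c(\lambda))v$ is killed by $\p_-$, and $\square^2v=0$.

By (1) and (2) we have $\p_-^2\MM(V)=0$. Hence $\p_-\MM(V)\subset\ker\square$, which gives the last assertion.
\end{proof}

By these two propositions, the natural map $\Ind(\MM(V))\to V$ is defined and surjective. Lemma~\ref{basis} then shows that, for every positive $V$,
\begin{equation}\label{span}
 V_\lambda=\sum_\mu\sum_{X\in\YY_\mu^\lambda}X\big(\MM(V)_\mu\big).
\end{equation}

\subsection{Relations}
To turn \eqref{span} into a direct sum, we apply it to the kernel of that map.

\begin{theorem}\label{modulethm}
Let $V$ be a positive $(\g,K)$-module. For every $\lambda$, the following map is bijective:
\[
 \bigoplus_\mu\bigoplus_{X\in\XX_\mu^\lambda}\MM(V)_\mu\longrightarrow V_\lambda,\qquad(v_{\mu,X})\longmapsto\sum Xv_{\mu,X}.
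\]
\end{theorem}
\begin{proof}
Put $M=\MM(V)$ and $\tilde M=1\otimes M$. Let $V'$ be the kernel of the surjection $\pi:\Ind(M)\to V$. By Lemma~\ref{basis}, both $\Ind(M)$ and $V'$ are positive, and
\begin{equation}\label{free}
 \Ind(M)_\lambda=\bigoplus_\mu\bigoplus_{X\in\YY_\mu^\lambda}X\tilde M_\mu,
\end{equation}
where each $X$ is injective on $\tilde M_\mu$.

We first compute $\MM(\Ind(M))$. The criteria of Proposition~\ref{kernel} involve only the action of $\kk+\p_-$, so $\tilde M_\mu\subset\MM(\Ind(M))$. Hence $\tilde M_\mu$, and with it $X\tilde M_\mu$, lies in the generalized eigenspace of $\Omega$ for $c(\mu)$. By \eqref{casimir}, $\MM(\Ind(M))_\lambda$ is thus the sum of those terms of \eqref{free} for which $c(\mu)=c(\lambda)$. Lemma~\ref{resonance} gives
\[
 \MM(\Ind(M))_{(k,\ell)}=\begin{cases}\tilde M_{(k,\ell)}&\text{if }\ell\ne3,\\ \tilde M_{(k,3)}\oplus U\tilde M_{(k,1)}&\text{if }\ell=3.\end{cases}
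\]
Applying $\pi$, we see that $UM_{(k,1)}\subset M_{(k,3)}$ for $k\ge3$.

Next, $\MM(V')=V'\cap\MM(\Ind(M))$, and $\pi$ is injective on $\tilde M$. So $\MM(V')_{(k,\ell)}=0$ for $\ell\ne3$, while
\[
 \MM(V')_{(k,3)}=\big\{U\tilde v-\widetilde{Uv}\ \big|\ v\in M_{(k,1)}\big\}.
\]
By \eqref{span} for $V'$, the space $V'_\lambda$ is spanned by the vectors
\begin{equation}\label{relations}
 XU\tilde v-X\,\widetilde{Uv},\qquad k\ge3,\quad X\in\YY_{(k,3)}^\lambda,\quad v\in M_{(k,1)}.
\end{equation}

Now write \eqref{free} as $A\oplus B$, where $A$ collects the terms with $X\in\XX_\mu^\lambda$ and $B$ the others. The words occurring in $B$ are those in some $\YY_{(k,1)}^\lambda$ with $\gamma\ge1$. By \eqref{shift}, they are exactly the words $XU$ with $k\ge3$ and $X\in\YY_{(k,3)}^\lambda$. So $XU\tilde v\mapsto X\,\widetilde{Uv}$ defines a linear map $\theta:B\to A$, and \eqref{relations} says that $V'_\lambda=\{b-\theta(b)\mid b\in B\}$. Therefore $\Ind(M)_\lambda=A\oplus V'_\lambda$, and $\pi$ maps $A$ isomorphically onto $V_\lambda$.
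\end{proof}

\section{Differential operators}\label{s:diff}
In this section we realize nearly holomorphic modular forms as the highest weight vectors of a $(\g,K)$-module.

\subsection{The action of the root vectors}
Regard $Z=gI$, $J=J(g,I)$ and $R=\Im(Z)^{-1}$ as matrix-valued functions of $g\in G$. They satisfy
\begin{equation}\label{coordinates}
 ge=\begin{bmatrix}ZJ\\J\end{bmatrix},\qquad R=\bar J\,{}^tJ=J\,{}^t\bar J.
\end{equation}
Let $\PP$ be the space of functions on $G$ that are polynomials in the entries of $J$, $J^{-1}$ and $R$, with coefficients of the form $f(Z)$, $f\in\FF$. Define $\PP^\circ$ in the same way from $\FF^\circ$.

\begin{lemma}\label{action}
With $u={}^tJ^{-1}sJ^{-1}$, we have
\begin{align*}
 p_+(s)Z&=2iu,&p_+(s)J&=-RuJ,&p_+(s)R&=-RuR,\\
 p_-(s)Z&=0,&p_-(s)J&=0,&p_-(s)R&=-Js\,{}^tJ.
\end{align*}
The spaces $\PP$ and $\PP^\circ$ are $(\g,K)$-modules.
\end{lemma}
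\begin{proof}
By \eqref{one}, the derivation $p_+(s)$ sends $J$, $ZJ$, $\bar J$ to $-\bar Js$, $-\bar Z\bar Js$, $0$, and $p_-(s)$ sends them to $0$, $0$, $-Js$. The formulas follow from the product rule, since $R=\bar J\,{}^tJ$ and $Z-\bar Z=2iR^{-1}$. As $\FF$ and $\FF^\circ$ are closed under differentiation, $\PP$ and $\PP^\circ$ are stable under $\p_\pm$. Right translation by $h\in K$ fixes $Z$ and $R$ and replaces $J$ by $J\bar h$. So both spaces are $K$-stable and consist of $K$-finite functions.
\end{proof}

Let $\VV$ be the space of left $\Gamma$-invariant functions $\Phi$ on $G$ such that $g\mapsto\Phi(\sigma g)$ lies in $\PP$ for every $\sigma\in\Sp_4(\Q)$. Define $\VV^\circ$ in the same way from $\PP^\circ$. Both are $(\g,K)$-modules, because left and right translations commute.

\subsection{Functions on the group and modular forms}
Fix $\lambda=(\ell+m,\ell)$, and write $\eta=\eta_{\ell,m}$. For a smooth function $F:\HH_2\to W_m$ put
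\[
 \vec\Phi_F(g)=(F|g)(I)=\eta(J)^{-1}F(Z),
\]
and let $\Phi_F(g)$ be the coefficient of $S^m$ in $\vec\Phi_F(g)$.

\begin{lemma}\label{dictionary}
The map $F\mapsto\Phi_F$ gives isomorphisms $N_{\ell,m}(\Gamma)\cong\VV_\lambda$ and $N_{\ell,m}(\Gamma)^\circ\cong\VV^\circ_\lambda$. A form $F\in N_{\ell,m}(\Gamma)$ lies in $N^p_{\ell,m}(\Gamma)$ if and only if $\p_-^{p+1}\Phi_F=0$.
\end{lemma}
\begin{proof}
The functions $\vec\Phi_F$ are exactly the smooth maps $\vec\Phi:G\to W_m$ with $\vec\Phi(gh)=\eta({}^th)\vec\Phi(g)$ for $h\in K$. Let $K$ act on the dual space $W_m^*$ by $h\xi=\xi\circ\eta({}^th)$. Then such a map is the same as a $K$-homomorphism $\xi\mapsto\xi\circ\vec\Phi$ from $W_m^*$ to $C^\infty(G)$. Here $W_m^*\cong\rho_\lambda$, and the coefficient of $S^m$ is a highest weight vector. So $F\mapsto\Phi_F$ is a bijection onto the smooth $K$-finite functions of weight $\lambda$ killed by $N_+$, and the components of $\vec\Phi_F$ span $\UU(\kk)\Phi_F$. Also, $\Phi_{F|\sigma}(g)=\Phi_F(\sigma g)$.

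If the components of $F$ are polynomials in $R$ over $\FF$, then $\Phi_F\in\PP$. Conversely, let $\Phi_F\in\PP$. Then all components of $\vec\Phi_F$ lie in $\PP$, so $F(Z)=\eta(J)\vec\Phi_F(g)$ has an expression $P(Z,R,J)$ that is polynomial in $R,J,J^{-1}$ over $\FF$. For fixed $Z$, the matrix $J$ runs through a coset of $U(2)$, which is Zariski dense in $\GL_2(\C)$. Hence $F(Z)=P(Z,R,1_2)$ is a polynomial in $R$ over $\FF$. The same argument works for $\PP^\circ$ and $\FF^\circ$. Applying it to all $F|\sigma$ gives the two isomorphisms.

By Lemma~\ref{action}, $p_-(s)$ acts on $\vec\Phi_F$ by differentiating the polynomial $F$ with respect to $R$ in the direction $-Js\,{}^tJ$, treating $Z$ and $J$ as constants. For fixed $g$, these directions exhaust the symmetric matrices. So $F$ has degree at most $p$ if and only if $\p_-^{p+1}$ kills $\vec\Phi_F$, or equivalently $\Phi_F$.
\end{proof}

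The operators of Table~\ref{table} act on modular forms by the rule $\Phi_{XF}=X\Phi_F$. By Lemmas~\ref{operators} and~\ref{dictionary}, they preserve near holomorphy and cuspidality. These are the differential operators of \cite{PSS}. Their expressions in coordinates are listed in Section 3.3 of that paper and will not be needed.

\section{The structure theorems}\label{s:structure}
\subsection{Forms of non-positive weight}
In order to use Theorem~\ref{modulethm}, we show that $\VV$ is positive once the constants are removed.

\begin{proposition}\label{vanishing}
If $\ell\le0$, then $N_{\ell,m}(\Gamma)=0$, except that $N_{0,0}(\Gamma)=\C$.
\end{proposition}
\begin{proof}
Let $F\in N_{\ell,m}(\Gamma)$ and $\Phi=\Phi_F$. Embed $\SL_2(\R)$ in $G$ by
\[
 \iota\left(\begin{bmatrix}a&b\\c&d\end{bmatrix}\right)=\begin{bmatrix}\diag(1,a)&\diag(0,b)\\\diag(0,c)&\diag(1,d)\end{bmatrix}.
\]
For $g\in G$ and $\tau=x+iy\in\HH_1$, let $f_g(\tau)$ be the coefficient of $S^m$ in $(F|g)(\diag(i,\tau))$. Then
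\begin{equation}\label{restriction}
 f_g(i)=\Phi(g),\qquad f_{g\iota(h)}=f_g|_\ell h\quad\text{for }h\in\SL_2(\R).
\end{equation}

Let $g\in\Sp_4(\Q)$. By \eqref{restriction}, $f_g$ transforms with weight $\ell$ under a congruence subgroup of $\SL_2(\Z)$. For every $h\in\SL_2(\Z)$, the function $f_g|_\ell h$ is a polynomial in $1/y$ whose coefficients are holomorphic and bounded as $y\to\infty$. Suppose that $f_g$ is non-zero of degree $p$. The identity
\[
 \Im(h\tau)^{-1}=(c\tau+d)^2y^{-1}-2ic(c\tau+d),\qquad h=\mat abcd,
\]
shows that its leading coefficient is a non-zero holomorphic modular form of weight $\ell-2p\le0$. This forces $\ell=p=0$ and $f_g$ constant. Thus $f_g=0$ if $\ell<0$, and $f_g$ is constant if $\ell=0$.

The group $\Sp_4(\Q)$ is dense in $G$, since $G$ is generated by the matrices $\mat1s01$ and $\mat10s1$ with $s$ real symmetric. By continuity, the conclusion about $f_g$ holds for all $g\in G$. For $\ell<0$ we get $\Phi=0$. By Lemma~\ref{dictionary}, it follows that no weight of $\VV$ has a negative entry.

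Now let $\ell=0$. By \eqref{restriction}, $\Phi$ is right invariant under $\iota(\SL_2(\R))$, so $P_{0\pm}\Phi=0$. If $m=0$, then $\Phi$ is also killed by $\kk$. It is then killed by all of $\g$, and is constant. If $m>0$, we take brackets with $N_+$ to get $P_{1+}\Phi=X_+\Phi=0$. Since $(X_+,H_1,X_-)$ is an $\mathfrak{sl}_2$-triple and $H_1\Phi=m\Phi$, we have $X_+^mX_-^m\Phi=(m!)^2\Phi$. But $X_-^m\Phi$ has weight $(-m,0)$ and so vanishes. Hence $\Phi=0$.
\end{proof}

\begin{corollary}\label{positive}
The sum $\VV^+$ of the spaces $\VV[(k,\ell)]$ with $\ell\ge1$ is a positive $(\g,K)$-module containing $\VV^\circ$. For $\ell\ge1$, the map $F\mapsto\Phi_F$ identifies $M^*_{\ell,m}(\Gamma)$ with $\MM(\VV^+)_{(\ell+m,\ell)}$.
\end{corollary}
\begin{proof}
By Proposition~\ref{vanishing}, $\VV=\C\oplus\VV^+$ as $K$-modules. The trivial $K$-type occurs in $\p_\pm\otimes\rho_\lambda$ only if $\rho_\lambda$ is dual to $\p_\pm$, that is, only if $\lambda$ is $(0,-2)$ or $(2,0)$. So $\VV^+$ is stable under $\p_\pm$. It contains $\VV^\circ$ because non-zero constants are not cusp forms. The last assertion follows from Proposition~\ref{kernel} and Lemma~\ref{dictionary}.
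\end{proof}

\subsection{Petersson inner products}
For $\Phi\in\VV^\circ$ and $\Psi\in\VV$, put $\langle\Phi,\Psi\rangle=\int_{\Gamma\backslash G}\Phi\bar\Psi\,dg$.

\begin{lemma}\label{adjoint}
This integral converges absolutely, and $\langle X\Phi,\Psi\rangle=-\langle\Phi,\bar X\Psi\rangle$ for $X\in\g$.
\end{lemma}
\begin{proof}
By Siegel's reduction theory, $\Gamma\backslash G$ has finite volume and is covered by finitely many $\Sp_4(\Z)$-translates of the set on which $Y=\Im(gI)=\mat yvv{y'}$ satisfies $2|v|\le y\le y'$ and $y\ge\sqrt3/2$. On this set $Y\ge\frac12\diag(y,y')\ge\frac{\sqrt3}41_2$. So the functions in $\FF$ are bounded there. By \eqref{coordinates}, so are $R$ and $J$, while $J^{-1}=O(\Tr(Y)^{1/2})$. If $Q$ is positive definite with entries in $N^{-1}\Z$, then $\Tr(QY)$ is at least $\frac{\sqrt3}4\Tr(Q)$ and at least $\Tr(Y)/(2N)$. Hence each function in $\FF^\circ$ decays exponentially in $\Tr(Y)$. It follows that $\Phi\bar\Psi$ is bounded on $G$.

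For real $X$, the function $X(\Phi\bar\Psi)=(X\Phi)\bar\Psi+\Phi\,\overline{X\Psi}$ is bounded for the same reason. We may therefore differentiate the constant function $t\mapsto\int(\Phi\bar\Psi)(g\exp tX)\,dg$ under the integral sign. This proves the formula for real $X$, and the general case follows by linearity.
\end{proof}

Let $\langle\,,\rangle_m$ be a $U(2)$-invariant inner product on $W_m$. Up to normalization, the Petersson product of $F_1\in N_{\ell,m}(\Gamma)^\circ$ and $F_2\in N_{\ell,m}(\Gamma)$ is the integral of $\langle\eta_{\ell,m}(Y)F_1,F_2\rangle_m$ over $\Gamma\backslash\HH_2$ with respect to the invariant measure. By \eqref{coordinates}, the integrand equals $\langle\vec\Phi_{F_1},\vec\Phi_{F_2}\rangle_m$. By Schur orthogonality on $K$, the Petersson product is thus a fixed positive multiple of $\langle\Phi_{F_1},\Phi_{F_2}\rangle$.

\begin{lemma}\label{orthogonality}
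\begin{enumerate}
\item $\MM(\VV^\circ)=\{\Phi\in\VV^\circ\mid\p_-\Phi=0\}$.
\item If $\Phi\in\MM(\VV^\circ)_\mu$ and $\Psi\in\MM(\VV^+)_\nu$ with $\mu\ne\nu$, then $\UU(\g)\Phi$ is orthogonal to $\UU(\g)\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Complex conjugation exchanges $p_+(s)$ and $p_-(s)$ for real $s$. So Lemma~\ref{adjoint} shows that $\square$ is symmetric for our pairing, and that
\[
 -\langle\square\Phi,\Phi\rangle=2\|X_-\Phi\|^2+\|P_{1-}\Phi\|^2+2\|P_{0-}\Phi\|^2\qquad(\Phi\in\VV^\circ).
\]
A symmetric operator on an inner product space has the same kernel as its powers. The assertion follows.

(2) Let $W=\UU(\g)\Phi$. By (1), $W=\UU(\p_+)\UU(\kk)\Phi$. So $W[\nu]$ is finite-dimensional, and it lies in $\p_+W$ because $\nu\ne\mu$. If $w\in W[\nu]$ and $\square w=0$, then $\p_-w=0$ by (1). Then $w$ is orthogonal to $\p_+W$, hence to itself, and $w=0$. Thus $\square$ is bijective on $W[\nu]$.

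Choose $j$ with $\square^j\Psi=0$. Then $W[\nu]=\square^jW[\nu]$ is orthogonal to $\Psi$. The other isotypic components of $W$ are orthogonal to $\Psi$ by $K$-invariance. So $W$ is orthogonal to $\Psi$, and by Lemma~\ref{adjoint} to $\UU(\g)\Psi$.
\end{proof}

\subsection{The structure theorem for cusp forms}
\begin{proof}[Proof of Theorem~\ref{cuspthm}]
The module $\VV^\circ$ is positive by Corollary~\ref{positive}. For $\mu=(\ell'+m',\ell')$, Lemmas~\ref{dictionary} and~\ref{orthogonality}\,(1) identify $\MM(\VV^\circ)_\mu$ with $S_{\ell',m'}(\Gamma)$. The decomposition is therefore Theorem~\ref{modulethm} for $V=\VV^\circ$ and $\lambda=(\ell+m,\ell)$. By \eqref{shift}, only pairs with $\ell'\le\ell$ and $\ell'+m'\le\ell+m$ contribute. Orthogonality follows from Lemma~\ref{orthogonality}\,(2).
\end{proof}

\subsection{The structure theorem for all modular forms}
\begin{proof}[Proof of Theorem~\ref{mainthm}]
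The case $\ell\le0$ is Proposition~\ref{vanishing}. By Lemma~\ref{dictionary} and Corollary~\ref{positive}, part (1) is Theorem~\ref{modulethm} for $V=\VV^+$.

For part (2), let $F$ be a cusp form in the constituent of type $(\ell',m')$. Its decomposition according to Theorem~\ref{cuspthm} is also a decomposition as in part (1). The latter is unique, so $F\in\sum_XX(S_{\ell',m'}(\Gamma))$. Lemma~\ref{orthogonality}\,(2) now shows that $F$ is orthogonal to every other constituent.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EHW}
T.~Enright, R.~Howe and N.~Wallach, \emph{A classification of unitary highest weight modules}, in: Representation theory of reductive groups, Progr. Math. 40, Birkh\"auser, 1983, 97--143.

\bibitem{Fr}
E.~Freitag, \emph{Ein Verschwindungssatz f\"ur automorphe Formen zur Siegelschen Modulgruppe}, Math. Z. 165 (1979), 11--18.

\bibitem{vdG}
G.~van der Geer, \emph{Siegel modular forms and their applications}, in: The 1-2-3 of modular forms, Universitext, Springer, 2008.

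\bibitem{Ho1}
S.~Horinaga, \emph{Nearly holomorphic automorphic forms on $\Sp_{2n}$ with sufficiently regular infinitesimal characters and applications}, Pacific J. Math. 316 (2022), 81--129.

\bibitem{Ho2}
S.~Horinaga, \emph{On the classification of $(\g,K)$-modules generated by nearly holomorphic Hilbert--Siegel modular forms and projection operators}, arXiv:2201.06766.

\bibitem{PSS}
A.~Pitale, A.~Saha and R.~Schmidt, \emph{Lowest weight modules of $\Sp_4(\R)$ and nearly holomorphic Siegel modular forms}, Kyoto J. Math. 61 (2021); arXiv:1501.00524.

\bibitem{Sh87}
G.~Shimura, \emph{Nearly holomorphic functions on Hermitian symmetric spaces}, Math. Ann. 278 (1987), 1--28.

\bibitem{Sh00}
G.~Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. 82, Amer. Math. Soc., 2000.

\bibitem{We}
R.~Weissauer, \emph{Vektorwertige Siegelsche Modulformen kleinen Gewichtes}, J. Reine Angew. Math. 343 (1983), 184--202.

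\end{thebibliography}

\end{document}
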